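\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pP}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Large deviations principle via a Harnack inequality for the
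Navier--Stokes system with a degenerate white-in-time noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Donsker--Varadhan type large deviations principle
(LDP), due to Nersesyan, Peng, and Xu, for the two-dimensional Navier--Stokes
system with a white-in-time noise acting on a few Fourier modes. The LDP follows
by superadditivity from a Harnack inequality for exponential functionals of the
trajectory. We prove that inequality by a weak compactness argument, in which
hypoellipticity enters only through the almost sure density of the range of the
Malliavin derivative. Neither estimates for the Malliavin matrix nor the
spectral theory of Feynman--Kac semigroups is needed.

\smallskip\noindent
{\bf AMS subject classification:} 35Q30, 60F10, 60H07, 60H15, 93B05

\smallskip\noindent
{\bf Keywords:} Navier--Stokes system, large deviations, degenerate noise,
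Harnack inequality, superadditivity, approximate controllability
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{S:0}

This paper is concerned with the large deviations principle (LDP) for the
randomly forced Navier--Stokes (NS) system on $\T^2=\R^2/2\pi\Z^2$. Let $H$ be
the space of divergence-free fields in $L^2(\T^2,\R^2)$ with zero mean, let
$\Pi$ be the orthogonal projection onto $H$, and let
$B(u,v)=\Pi(\lag u,\nabla\rag v)$. The system reads
\begin{equation}\label{0.1}
\p_tu-\nu\Delta u+B(u,u)=\p_tW,\qquad W(t)=\sum_{l\in\KK}b_lW_l(t)e_l .
\end{equation}
Here $\nu>0$, the numbers $b_l$ are real and non-zero, and the $W_l$ are
independent standard Brownian motions. With $l^\bot=(-l_2,l_1)$, the field
$e_l$ equals $l^\bot\cos\lag l,x\rag$ if $l_1>0$ or $l_1=0<l_2$, and
$l^\bot\sin\lag l,x\rag$ otherwise. The set of forced modes is subject to the
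following condition.
\begin{description}
\item[(H)] {\sl The set $\KK\subset\Z^2_*=\Z^2\setminus\{0\}$ is finite,
satisfies $\KK=-\KK$, generates the group $\Z^2$, and contains two non-parallel
vectors of different lengths.}
\end{description}
Hairer and Mattingly~\cite{HM06,HM08} proved that, under this condition, the
Markov family $(u_t,\pP_u)$ defined by~\eqref{0.1} has a unique stationary
measure and is exponentially mixing. We are interested in the occupation
measures
\[
\zeta_t=\frac1t\int_0^t\delta_{u_s}\dd s,\qquad t>0 .
\]

Large deviations of such measures go back to Donsker and Varadhan~\cite{DV75}.
For the NS system, they were first studied by Gourcy~\cite{G07}, for a noise
rough enough to give the strong Feller property. Jak\v si\'c, Nersesyan,
Pillet, and Shirikyan~\cite{JNPS15,JNPS18} treated smooth kicks by combining
Kifer's criterion with the large-time asymptotics of Feynman--Kac semigroups.
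Their method was adapted to white noise in~\cite{MN18,N19}. Nersesyan, Peng, and
Xu~\cite{NPX23} then reached the highly degenerate case and obtained the
following result.

\begin{mtheorem}
If Condition {\rm(H)} holds, then the LDP is valid for $\{\zeta_t,t>0\}$.
\end{mtheorem}

The precise statement is Theorem~\ref{T:1.1}. Later developments include
time-periodic forces~\cite{LL23}, the level-3 LDP in a bounded
domain~\cite{Z25}, a criterion for compact phase spaces~\cite{CX25}, and the
Boussinesq system~\cite{WHZ26}.

The proof in~\cite{NPX23} rests on three substantial results. The first is a
Kifer type criterion in non-compact spaces. The second is a multiplicative
ergodic theorem for generalised Markov semigroups, three of whose five
hypotheses are verified in~\cite{N19}. The third is the non-adapted control
of~\cite{HM06}, which requires quantitative bounds for the Malliavin matrix and
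estimates of second variations and Skorokhod integrals.

Our purpose is to prove the same theorem without any of these. We make two
changes. First, we compare different initial conditions for \emph{nonlinear}
functions of time averages (Theorem~\ref{T:1.2}). This gives the LDP by
superadditivity, with no need for eigenvectors or equilibrium states. Second, we
prove the underlying gradient estimate by contradiction, without constructing a
control. If it failed, suitably normalised gradients would have a non-zero weak
limit, and one Gaussian integration by parts would show that this limit is
orthogonal to the range of the Malliavin derivative. That range is dense, by a
short pathwise argument that we include.

Apart from textbook facts on the NS system and Brownian motion, we quote three
results, each stated where it is used: Bryc's inverse Varadhan lemma, the
approximate controllability theorem of Agrachev and Sarychev, and an elementary
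property of the lattice $\Z^2$. The last two also underlie the proof
in~\cite{NPX23}. The multiplicative ergodic theorem of that paper is not used
and is not reproved here.

Several of the ideas come from earlier work. Superadditivity combined with
Bryc's lemma is a classical approach to uniformly ergodic chains; see Chapter~6
of~\cite{DZ98}. Measuring the regularity of a Feynman--Kac functional against
its own supremum is the idea behind the uniform Feller property
of~\cite{JNPS15,JNPS18}. The exchange of a variation of the initial condition
for a variation of the noise, and the weights that we use, come
from~\cite{HM06,HM08}. The density of the range is due to Mattingly and
Pardoux~\cite{MP06}, and our proof follows their scheme. That a dense range
together with compactness can replace quantitative non-degeneracy was shown for
bounded noises by Kuksin, Nersesyan, and Shirikyan~\cite{KNS20}. For white noise
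this principle was recently used by Lian, Liu, and Lu~\cite{LLL26} and by Liu
and Lu~\cite{LL26} to prove unique ergodicity and a spectral gap, respectively.
What we add is the weak limit argument of Section~\ref{S:3.2} and its
application to nonlinear functionals.

\smallskip
Section~\ref{S:1} reduces the Main Theorem to the Harnack inequality.
Section~\ref{S:2} deals with the linearised system, and Section~\ref{S:3}
contains the proof of the inequality.

\subsubsection*{Notation}

The scalar product and norm of $H$ are $\lag\cdot,\cdot\rag$ and $\|\cdot\|$,
and $H^s$ is the corresponding Sobolev scale. We put $\|u\|_1=\|\nabla u\|$ and
$\|u\|_2=\|\Delta u\|$, so that $\|u\|\le\|u\|_1\le\|u\|_2$.

\smallskip\noindent
$X_R=\{u\in H^1:\|u\|_1\le R\}$ is a compact subset of $H$, and $\HH_\KK$ is the
span of $\{e_l:l\in\KK\}$.

\smallskip\noindent
$C_b^1(H,\R^k)$ consists of the $C^1$ maps that are bounded together with their
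derivative, and $C^1_b(H)=C^1_b(H,\R)$.

\smallskip\noindent
$\PP(H)$ is the space of Borel probability measures on $H$ with the weak
topology, and $\lag V,\sigma\rag=\int V\dd\sigma$.

\smallskip\noindent
$Pf(u)=\E_uf(u_1)$ is the Markov operator at time one. Positive constants $C,c$
may vary from one occurrence to the next.

\section{Main results}\label{S:1}

\subsection{LDP and Harnack inequality}\label{S:1.1}

A function $I:\PP(H)\to[0,+\infty]$ is a good rate function if the sets
$\{I\le a\}$, $a\ge0$, are compact. It is non-trivial if $D_I=\{I<+\infty\}$ has
more than one point. For $\gamma,M>0$, let
\[
\Lambda(\gamma,M)=\Big\{\lambda\in\PP(H):
\int_He^{\gamma\|u\|^2}\lambda(\mathrm du)\le M\Big\}.
\]
This set is empty for $M<1$ and contains $\delta_0$ for $M\ge1$, so we only
consider $M\ge1$.

\begin{theorem}\label{T:1.1}
Under Condition {\rm(H)}, there is a non-trivial good rate function $I$ on
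$\PP(H)$ such that, for all $\gamma>0$ and $M\ge1$, all closed sets
$F\subset\PP(H)$, and all open sets $G\subset\PP(H)$,
\begin{align*}
\limsup_{t\to+\infty}\frac1t\log\sup_{\lambda\in\Lambda(\gamma,M)}
\pP_\lambda\{\zeta_t\in F\}&\le-\inf_FI,\\
\liminf_{t\to+\infty}\frac1t\log\inf_{\lambda\in\Lambda(\gamma,M)}
\pP_\lambda\{\zeta_t\in G\}&\ge-\inf_GI .
\end{align*}
\end{theorem}

Fix $\gamma>0$, and set
\[
\mm(u)=\exp\big(\alpha\|u\|_1^2\big),\qquad \theta=e^{-\nu/2}<1 .
\]
If $\alpha,\kappa\in(0,\gamma)$ are small enough, which we assume from now on,
then
\begin{align}
\E_u\exp\Big(\kappa\nu\int_0^t\|u_s\|_1^2\dd s\Big)
&\le e^{\gamma\|u\|^2+Ct},&&u\in H,\ t\ge0,\label{1.1}\\
\E_u\mm(u_1)^2&\le Ce^{\gamma\|u\|^2},&&u\in H,\label{1.2}\\
\E_u\mm(u_1)&\le C\mm(u)^\theta,&&u\in H^1.\label{1.3}
\end{align}
These standard bounds are proved in Lemma~\ref{L:2.1}.

We also need irreducibility. By the theorem of Agrachev and
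Sarychev~\cite{AS05,AS06}, Condition~(H) implies the following: for any $u\in H$,
the states reached from $u$ at time one, when $W$ in~\eqref{0.1} is replaced by
smooth $\HH_\KK$-valued functions, are dense in $H$. The solution depends
continuously on $(u,W)$, and the Wiener measure has full support. Hence, for
$r>0$, the function $(u,\hat u)\mapsto\pP_u\{\|u_1-\hat u\|<r\}$ is positive and
lower semicontinuous on $H\times H$. By compactness,
\begin{equation}\label{1.4}
\inf_{u,\hat u\in X_R}\pP_u\{\|u_1-\hat u\|<r\}>0\qquad\text{for all }R,r>0 .
\end{equation}

The next theorem is proved in Section~\ref{S:3}.

\begin{theorem}[Harnack inequality]\label{T:1.2}
Assume Condition {\rm(H)}, and let $V\in C_b^1(H,\R^k)$ and $R>0$. There is
$C>0$ such that, for any integer $n\ge0$ and any $1$-Lipschitz function
$\varphi:\R^k\to\R$, the function
\[
Z_{n,\varphi}(u)=\E_u\exp\varphi\Big(\int_0^nV(u_s)\dd s\Big)
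\]
satisfies
\begin{equation}\label{1.5}
Z_{n,\varphi}(u)\le C\,\mm(u)\,Z_{n,\varphi}(u')
\qquad\text{for }u\in H^1,\ u'\in X_R .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{T:1.1}}\label{S:1.2}

We use Bryc's lemma in the following form; see Theorems~4.4.2 and~4.4.10
in~\cite{DZ98}.

\begin{quote}\sl
Let $\{\mu_t\}$ be an exponentially tight family of probability measures on a
Polish space $Y$. Let $\GG\subset C_b(Y)$ contain the constants, be closed under
finite minima, and contain a function with any prescribed values at any two
distinct points. If the limit
$Q(f)=\lim_{t\to+\infty}t^{-1}\log\int e^{tf}\dd\mu_t$ exists for all $f\in\GG$,
then it exists for all $f\in C_b(Y)$, and $\{\mu_t\}$ satisfies the LDP with the
good rate function $I(y)=\sup_{f\in C_b(Y)}(f(y)-Q(f))$.
\end{quote}
We take $Y=\PP(H)$ and let $\GG$ consist of the functions
\[
f(\sigma)=\min_{1\le j\le k}\lag V_j,\sigma\rag,\qquad k\ge1,\quad
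V_j\in C_b^1(H).
\]
This class has the required properties, since $C_b^1(H)$ separates measures. Fix
$f\in\GG$, and put
\[
S_t=tf(\zeta_t)=\min_j\int_0^tV_j(u_s)\dd s,\qquad Z_n(u)=\E_ue^{S_n},\qquad
z_n=Z_n(0).
\]
Theorem~\ref{T:1.2} applies to $Z_n$, with $\varphi(a)=\min_ja_j$.

\smallskip
{\it Step 1: The limit for $u=0$.} Let $y_n=z_n^{-1}\E_0\,e^{S_n}\mm(u_n)$. As
$|S_{n+1}-S_n|\le C$, the Markov property, \eqref{1.3}, and Jensen's inequality
give
\[
y_{n+1}\le Cz_n^{-1}\E_0\,e^{S_n}\mm(u_n)^\theta\le Cy_n^\theta .
\]
Thus $\{y_n\}$ is bounded. By Chebyshev's inequality, there is $R$ such that
$\E_0\big(e^{S_n}\mathbf 1_{X_R}(u_n)\big)\ge z_n/2$ for all $n$. The minimum of
a sum is at least the sum of the minima, so the Markov property and~\eqref{1.5}
yield
\[
z_{n+m}\ge\E_0\,e^{S_n}Z_m(u_n)\ge\tfrac12z_n\inf_{X_R}Z_m\ge c\,z_nz_m .
\]
The sequence $\log(cz_n)$ is therefore superadditive. By Fekete's lemma,
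$n^{-1}\log z_n$ converges, and the limit is finite because $f$ is bounded.

\smallskip
{\it Step 2: Other initial measures.} Let $\lambda\in\Lambda(\gamma,M)$ and
$t\in[n+1,n+2)$. Replacing $[0,t]$ by $[1,n+1]$ changes $S_t$ by a bounded
amount, so $\E_\lambda e^{S_t}$ and $\E_\lambda Z_n(u_1)$ agree up to a bounded
factor. By~\eqref{1.2}, we have $\E_\lambda\mm(u_1)\le CM$, and hence
$\pP_\lambda\{u_1\in X_R\}\ge1/2$ for some $R=R(\gamma,M)$. Now~\eqref{1.5} gives
$Z_n\le Cz_n\mm$ on $H^1$ and $Z_n\ge cz_n$ on $X_R$. Consequently,
\begin{equation}\label{1.6}
c\,z_n\le\E_\lambda e^{tf(\zeta_t)}\le Cz_n ,
\end{equation}
with constants independent of $t$ and $\lambda\in\Lambda(\gamma,M)$.

\smallskip
{\it Step 3: The uniform LDP.} Take any family
$\{\lambda_t\}\subset\Lambda(\gamma,M)$, and let $\mu_t$ be the law of $\zeta_t$
under $\pP_{\lambda_t}$. The sets $\{\sigma:\int\|u\|_1^2\dd\sigma\le R\}$ are
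compact by Prokhorov's theorem. By~\eqref{1.1}, their complements have
$\mu_t$-measure at most $Me^{(C-\kappa\nu R)t}$, so $\{\mu_t\}$ is exponentially
tight. By Step~1, \eqref{1.6}, and Bryc's lemma, $Q(f)$ exists for all
$f\in C_b(Y)$, and $\{\mu_t\}$ satisfies the LDP.

The same is true of the family that equals $\lambda_t$ when $\lfloor t\rfloor$
is even and $\delta_0$ when it is odd. Therefore $Q$, and with it $I$, is the
same for $\{\lambda_t\}$ as for the constant family $\delta_0$. In particular,
$I$ does not depend on $\gamma$ or $M$. Choosing $\lambda_t$ that attains the
supremum or the infimum in Theorem~\ref{T:1.1} to within $e^{-t^2}$, we obtain
the two bounds.

\smallskip
{\it Step 4: Non-triviality.} Suppose that $\omega=W-W(n)$ satisfies
$\|\omega\|\le\delta$ on $[n,n+1]$, where $\delta$ is small. On this interval,
$y=u-\omega$ satisfies
\[
\tfrac12\p_t\|y\|^2+\nu\|y\|_1^2=\lag\nu\Delta\omega-B(y+\omega,\omega),y\rag
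\le C\delta(1+\|y\|^2),
\]
whence $\|u_{n+s}\|\le e^{-\nu s/2}\|u_n\|+C\sqrt\delta$ for $s\in[0,1]$. The
increments of $W$ are independent. Hence, for any $r>0$, there is $p>0$ such
that the trajectory issued from $0$ stays in the ball $\{\|u\|\le r\}$ up to
time $n$ with probability at least $p^n$. By the upper bound, the closed set of
measures carried by this ball meets $D_I$.

If $D_I$ were a single point, that point would thus be $\delta_0$, and the upper
bound would give $\zeta_t\to\delta_0$ in $\pP_0$-probability. Let
$V(u)=\min(1,\|u\|)$. Since $PV\in C_b(H)$ and
$\E_0\lag PV-V,\zeta_t\rag=O(1/t)$, we would get $PV(0)=V(0)=0$. This
contradicts~\eqref{1.4}. \qed

\section{The linearised system}\label{S:2}

\subsection{A priori estimates}\label{S:2.1}

We realise $W$ as the canonical process on the space $\Omega$ of continuous
paths $\omega:\R_+\to\HH_\KK$ with $\omega(0)=0$, and denote its filtration by
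$\{\FF_t\}$. For every $\omega$ and every initial condition $u\in H$, the
equation
\[
\p_ty-\nu\Delta(y+\omega)+B(y+\omega,y+\omega)=0,\qquad y_0=u,
\]
has a unique solution in
\[
\XX_T=\{y\in L^2(0,T;H^1):\p_ty\in L^2(0,T;H^{-1})\}\subset C([0,T];H),
\]
and $u_t=y_t+\omega(t)$. If $u\in H^1$, then $y\in L^2(0,T;H^2)$ and
$\p_ty\in L^2(0,T;H)$; see Chapter~2 of~\cite{KS12}. The equation is quadratic
and its linearisation is well posed in $\XX_T$. By the implicit function
theorem, the trajectory in $C([0,T];H)$ is therefore a $C^1$ function of
$(u,\omega)\in H\times C_0([0,T];\HH_\KK)$.

Let $\HH$ be the space of functions $h\in H^1(0,1;\HH_\KK)$ with $h(0)=0$,
extended as constants for $t\ge1$, with the norm $|h|=\|\p_th\|_{L^2(0,1;H)}$.
We write $\p_{\xi,h}$ for the derivative with respect to $(u,\omega)$ in the
direction $(\xi,h)\in H\times\HH$. The function $v_t=\p_{\xi,h}u_t$ solves
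\begin{equation}\label{2.1}
\p_tv-\nu\Delta v+\tilde B(u_t,v)=\p_th,\qquad v_0=\xi,
\end{equation}
where $\tilde B(u,v)=B(u,v)+B(v,u)$. We define operators $J:H\to H$ and
$\cA:\HH\to H$, depending on $(u,\omega)$, by
\[
v_1=J\xi+\cA h .
\]
Thus $\cA$ is the Malliavin derivative of $u_1$.

Let $u\in H^1$. We have $\lag B(u_t,v),v\rag=0$, and the inequalities of
Ladyzhenskaya and Young give
\[
|\lag B(v,u_t),v\rag|\le C\|u_t\|_2\|v\|^{3/2}\|v\|_1^{1/2}
\le\nu\|v\|_1^2+C_0\|u_t\|_2^{4/3}\|v\|^2 .
\]
By Gronwall's lemma,
\begin{equation}\label{2.2}
\sup_{t\le1}\|v_t\|\le\Gamma\,(\|\xi\|+|h|),\qquad
\Gamma=\exp\Big(C_0\int_0^1\|u_s\|_2^{4/3}\dd s\Big).
\end{equation}
Let $u'_t$ be the solution issued from $u'\in H$ with the same noise. The
difference $v=u'_t-u_t$ solves $\p_tv-\nu\Delta v+B(u'_t,v)+B(v,u_t)=0$, so the
same computation gives
\begin{equation}\label{2.3}
\|u_1'-u_1\|\le\Gamma\|u'-u\| ,
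\end{equation}
where $\Gamma$ involves only the trajectory issued from $u$.

The operator $J$ is compact. Indeed, let $h=0$ and let $\xi$ tend weakly to $0$.
Then $v\to0$ weakly in $\XX_1$, hence strongly in $L^2(0,1;H)$, and
$\|v_1\|\le\Gamma\int_0^1\|v_s\|\dd s$.

\begin{lemma}\label{L:2.1}
For sufficiently small $\alpha,\kappa>0$, inequalities \eqref{1.1}--\eqref{1.3}
hold, and
\begin{equation}\label{2.4}
\big(\E_u\,\Gamma^4\mm(u_1)^4\big)^{1/4}\le C\mm(u)^\theta,\qquad u\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the following three pairs $(Y_t,D_t)$, the last two for $t\le1$:
\[
\big(\|u_t\|^2,\ \nu\|u_t\|_1^2\big),\qquad
\big(\|u_t\|^2+\nu t\|u_t\|_1^2,\ 0\big),\qquad
\big(e^{\nu t/2}\|u_t\|_1^2,\ \nu\|u_t\|_2^2\big).
\]
On the torus, $B(u,u)$ is orthogonal to both $u$ and $\Delta u$. For $u\in H^1$,
It\^o's formula therefore gives in each case
\[
\mathrm dY_t\le\big(C-D_t-\tfrac\nu2\|u_t\|_1^2\big)\dd t+\mathrm dM_t,\qquad
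\mathrm d\lag M\rag_t\le C\|u_t\|_1^2\dd t,
\]
with a continuous local martingale $M$. As
$\exp(\beta M-\beta^2\lag M\rag/2)$ is a supermartingale, for all small
$\beta>0$ we have
\[
\E_u\exp\Big(\beta Y_t+\beta\int_0^tD_s\dd s\Big)\le e^{\beta(Y_0+Ct)} .
\]
The first pair with $\beta=\kappa$ gives~\eqref{1.1}, and the second with
$\beta=2\alpha/\nu\le\gamma$ gives~\eqref{1.2}. Both extend to $u\in H$ by
Fatou's lemma. The third pair with $\beta=4\theta\alpha$ gives~\eqref{2.4},
because $4C_0x^{4/3}\le\beta\nu x^2+C$. Finally, \eqref{1.3} follows
from~\eqref{2.4}.
\end{proof}

\subsection{Range of the Malliavin derivative}\label{S:2.2}

We need the following property of the lattice, which is Corollary~4.5
in~\cite{HM06}.
\begin{quote}\sl
Assume {\rm(H)}. Let $\mathcal Z\subset\Z^2_*$ contain $\KK$, and suppose that
$j+l\in\mathcal Z$ whenever $j\in\KK$ and $l\in\mathcal Z$ are non-parallel and
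of different lengths. Then $\mathcal Z=\Z^2_*$.
\end{quote}

\begin{lemma}[cf.~\cite{MP06}]\label{L:2.2}
Under Condition {\rm(H)}, for any $u\in H^1$, the range of $\cA$ is almost
surely dense in $H$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ and an open ball in $\HH_\KK$. The probability that
\begin{equation}\label{2.5}
\sqrt n\,\big(W(t+1/n)-W(t)\big)
\end{equation}
lies in this ball is positive and independent of $n$. By Blumenthal's zero--one
law, this happens almost surely for infinitely many $n$. By Fubini's theorem,
almost every path has the following property: for almost every $t\in(0,1)$, the
sequence~\eqref{2.5} is dense in $\HH_\KK$. We fix such a path.

Let $g\in H$ be orthogonal to the range of $\cA$, and let $p\in\XX_1$ be the
solution of the backward adjoint problem
\begin{equation}\label{2.6}
\p_t\lag p_t,\psi\rag=\lag p_t,-\nu\Delta\psi+\tilde B(u_t,\psi)\rag
\quad\text{for all }\psi\in H^2,\qquad p_1=g .
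\end{equation}
Denote by $\NN$ the space of trigonometric polynomials $\psi\in H$ such that
$\lag p_t,\psi\rag=0$ for all $t\in[0,1]$. By~\eqref{2.1}, we have
$0=\lag g,\cA h\rag=\int_0^1\lag p_t,\p_th\rag\dd t$ for every $h\in\HH$. Hence
$\HH_\KK\subset\NN$.

We claim that $\tilde B(z,\psi)\in\NN$ for $z\in\HH_\KK$ and $\psi\in\NN$.
Substituting $u_t=y_t+W(t)$ into~\eqref{2.6}, we get
\begin{equation}\label{2.7}
a(t)+\lag q(t),W(t)\rag=0,
\end{equation}
where $a(t)=\lag p_t,-\nu\Delta\psi+\tilde B(y_t,\psi)\rag$, and
$q(t)\in\HH_\KK$ is defined by $\lag q(t),z\rag=\lag p_t,\tilde B(z,\psi)\rag$
for $z\in\HH_\KK$. The operator $\tilde B(\cdot,\psi)$ maps $H^s$ to $H^{s-1}$,
so $\tilde B(y,\psi)\in\XX_1$. The scalar product of two elements of $\XX_1$ is
absolutely continuous in time (Lemma~III.1.2 in~\cite{T79}). Thus $a$ and $q$
are absolutely continuous, and~\eqref{2.7} holds for all $t$.

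For almost every $t$, both $a$ and $q$ are differentiable at $t$ and the
sequence~\eqref{2.5} is dense. Taking the increment of~\eqref{2.7} between $t$
and $t+1/n$ and multiplying by $\sqrt n$, we find
\[
\big\lag q(t),\sqrt n\,(W(t+1/n)-W(t))\big\rag\to0 .
\]
This forces $q(t)=0$. By continuity $q\equiv0$, which proves the claim.

Now let $f_l=l^\bot e^{i\lag l,x\rag}$. Since $\KK$ is symmetric, the fields
$f_l$, $l\in\KK$, span the complexification of $\HH_\KK$. For $j+l\ne0$, a direct
computation gives
\[
\tilde B(f_j,f_l)=i\lag l^\bot,j\rag\,\frac{|j|^2-|l|^2}{|j+l|^2}\,f_{j+l} .
\]
By the claim and the lattice property, the complexification of $\NN$ contains
$f_l$ for every $l\in\Z^2_*$. Therefore $g=p_1=0$.
\end{proof}

\section{Proof of the Harnack inequality}\label{S:3}

\subsection{Reduction to a gradient estimate}\label{S:3.1}

Fix $V\in C_b^1(H,\R^k)$, and let
$\Phi=\{\varphi\in C^1(\R^k):|\nabla\varphi|\le1\}$. By mollification, any
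$1$-Lipschitz function is at uniform distance at most $1$ from an element of
$\Phi$. It thus suffices to prove~\eqref{1.5} for $\varphi\in\Phi$. Below, the
constants $C,c$ never depend on $n$ or $\varphi$. Set
\[
F_{n,\varphi}=\exp\varphi\Big(\int_0^nV(u_s)\dd s\Big),\qquad
N_{n,\varphi}=\sup_{u\in H^1}\frac{Z_{n,\varphi}(u)}{\mm(u)}\in(0,+\infty).
\]
The functional $F_{n,\varphi}$ is a bounded $C^1$ function of $(u,\omega)$. Let
$\Gamma_j$ be the analogue of $\Gamma$ for the interval $[j,j+1]$.
By~\eqref{2.2}, for fixed $n,\varphi,\xi,h$, the derivative
$\p_{\xi,h}F_{n,\varphi}$ is bounded by a multiple of
$\Gamma_0\cdots\Gamma_{n-1}$. By~\eqref{2.4} and the Markov property,
\begin{equation}\label{3.1}
\E_u\,\Gamma_0\cdots\Gamma_{n-1}\le C^n\mm(u).
\end{equation}
Hence the vector $g_{n,\varphi}(u)=\E_u\nabla_uF_{n,\varphi}\in H$ is well
defined for $u\in H^1$.

\begin{proposition}\label{P:3.1}
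Under Condition {\rm(H)}, the sequence
\[
K_n=\sup_{\varphi\in\Phi,\ u\in H^1}
\frac{\|g_{n,\varphi}(u)\|}{N_{n,\varphi}\,\mm(u)},\qquad n\ge0,
\]
is bounded.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:1.2}]
Write $Z=Z_{n,\varphi}$ and $N=N_{n,\varphi}$. We integrate the gradient of
$F_{n,\varphi}$ along a segment and take expectations, which is allowed
by~\eqref{3.1}. Since $\mm$ is convex, Proposition~\ref{P:3.1} gives
\begin{equation}\label{3.2}
|Z(w)-Z(w')|\le CN\big(\mm(w)+\mm(w')\big)\|w-w'\|,\qquad w,w'\in H^1 .
\end{equation}
The integrals of $V(u_s)$ over $[0,n]$ and $[1,n+1]$ differ by at most
$2\|V\|_\infty$, so
\begin{equation}\label{3.3}
c\,PZ\le Z\le C\,PZ\qquad\text{on }H .
\end{equation}
Choose $\hat u\in H^1$ with $Z(\hat u)\ge N\mm(\hat u)/2$. By~\eqref{3.3}
and~\eqref{1.3}, we also have $Z(\hat u)\le CN\mm(\hat u)^\theta$. Hence
$\hat u\in X_{R_0}$, with $R_0$ independent of $n$ and $\varphi$.

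Let $w\in H$ and $\|w-\hat u\|\le1$. Let $w_t$ and $\hat u_t$ be the solutions
issued from these points, and compute $\Gamma$ along $\hat u_t$.
By~\eqref{3.2} and~\eqref{2.3},
\[
|PZ(w)-PZ(\hat u)|\le CN\|w-\hat u\|\,\E\,\Gamma\big(\mm(w_1)+\mm(\hat u_1)\big)
\le CN\|w-\hat u\| ,
\]
where the last step uses the Cauchy--Schwarz inequality, \eqref{1.2},
and~\eqref{2.4}. As $PZ(\hat u)\ge cN$, it follows from~\eqref{3.3} that
$Z\ge cN$ on the ball $\{w\in H:\|w-\hat u\|<r\}$, where $r>0$ is independent of
$n$ and $\varphi$. Using~\eqref{3.3} once more, and then~\eqref{1.4}, we obtain
\[
Z(u')\ge cN\,\pP_{u'}\{\|u_1-\hat u\|<r\}\ge c_RN\qquad\text{for }u'\in X_R .
\]
Since $Z\le N\mm$ on $H^1$, this proves~\eqref{1.5}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:3.1}}\label{S:3.2}

{\it Step 1: Conditioning at time one.} Let $\varphi\in\Phi$ and $u\in H^1$, and
write $F=F_{n+1,\varphi}$ and $N=N_{n+1,\varphi}$. Put
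\[
b=\int_0^1V(u_s)\dd s,\qquad\varphi_b=\varphi(b+\cdot)\in\Phi .
\]
Then $F$ equals $F_{n,\varphi_b}$ evaluated at the initial condition $u_1$ and
the path $W(1+\cdot)-W(1)$. This path is independent of $\FF_1$ and is not
affected by shifts $h\in\HH$. Hence $\E(F\,|\,\FF_1)=Z_{n,\varphi_b}(u_1)$, and
the chain rule gives
\begin{equation}\label{3.4}
\E(\p_{\xi,h}F\,|\,\FF_1)=\lag G,J\xi+\cA h\rag+\rho,\qquad
G=g_{n,\varphi_b}(u_1).
\end{equation}
The term $\rho$ comes from differentiating $b$, so that
$|\rho|\le\E(F\,|\,\FF_1)\,|\p_{\xi,h}b|$. Since $V$ is bounded, we have
$Z_{n,\varphi_b}\le CZ_{n+1,\varphi}$, and thus $N_{n,\varphi_b}\le CN$. Together
with~\eqref{2.2}, this shows that
\begin{equation}\label{3.5}
\begin{gathered}
\E(F\,|\,\FF_1)\le CN\mm(u_1),\qquad\|G\|\le CK_nN\mm(u_1),\\
|\rho|\le CN\,\Gamma\,\mm(u_1)(\|\xi\|+|h|).
\end{gathered}
\end{equation}
Taking $h=0$ and the expectation in~\eqref{3.4}, and using~\eqref{2.2}
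and~\eqref{2.4}, we get
\begin{equation}\label{3.6}
\|g_{n+1,\varphi}(u)\|\le C(1+K_n)N\mm(u)^\theta .
\end{equation}
As $K_0=0$, every $K_n$ is finite.

\smallskip
{\it Step 2: Passage to a weak limit.} Suppose that $\{K_n\}$ is unbounded. Then
there is a sequence of indices $n$ along which $K_{n+1}\ge\max(K_n,1)$ and
$K_{n+1}\to+\infty$. For these $n$, choose $\varphi^n\in\Phi$, $u^n\in H^1$, and
unit vectors $\xi^n\in H$ that attain at least half of the supremum defining
$K_{n+1}$. Adding a constant to $\varphi^n$ multiplies $F$, $g$, and $N$ by the
same factor, so we may assume that $N_{n+1,\varphi^n}=1/K_{n+1}$. Then
\begin{equation}\label{3.7}
\lag g_{n+1,\varphi^n}(u^n),\xi^n\rag\ge\tfrac12\mm(u^n)\ge\tfrac12 .
\end{equation}
Comparing with~\eqref{3.6}, we see that $\mm(u^n)\le C\mm(u^n)^\theta$. Hence
$\{u^n\}$ is bounded in $H^1$.

We mark with the superscript $n$ the objects of Step~1 associated with
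$(\varphi^n,u^n)$. By~\eqref{3.5} and~\eqref{2.4}, the sequence $\{G^n\}$ is
bounded in $L^2(\Omega,\FF_1;H)$, and
\begin{equation}\label{3.8}
\E(F^n\,|\,\FF_1)\to0\quad\text{and}\quad\rho^n\to0\qquad\text{in }L^2(\Omega),
\end{equation}
uniformly for bounded $(\xi,h)$. Passing to a subsequence, we may assume that
$u^n\to u$ in $H$ with $u\in H^1$, that $\xi^n\to\xi$ weakly in $H$, and that
$G^n\to G^\infty$ weakly in $L^2(\Omega,\FF_1;H)$.

Let $J$ and $\cA$ be the operators associated with the limit $u$. The solution
map is $C^1$, so $J^n\to J$ and $\cA^n\to\cA$ in operator norm for every
$\omega$. Since $J$ is compact, we deduce that
\begin{equation}\label{3.9}
J^n\xi^n\to J\xi,\qquad\cA^nh\to\cA h\quad\text{for }h\in\HH,
\end{equation}
for every $\omega$. By~\eqref{2.2} and~\eqref{2.4}, both sequences are bounded in
$L^4(\Omega;H)$. They therefore also converge in $L^2(\Omega;H)$.

\smallskip
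{\it Step 3: The limit vanishes.} Let $h=\sum_{l\in\KK}b_lh_le_l\in\HH$, and let
$\chi$ be a $C_b^1$ function of finitely many values $W(t_j)$ with $t_j\le1$.
The function $\chi F^n$ is bounded and $C^1$, and its derivative along $h$ is
integrable by~\eqref{3.1}. One-dimensional Gaussian integration by parts in the
direction $h$ gives
\[
\E\big(\chi\,\p_{0,h}F^n\big)
=\E\,F^n\Big(\chi\sum_{l\in\KK}\int_0^1\p_th_l\dd W_l-\p_{0,h}\chi\Big).
\]
The expression in the last bracket is $\FF_1$-measurable, square integrable, and
independent of $n$. The right-hand side thus tends to zero by~\eqref{3.8}.
By~\eqref{3.4}, \eqref{3.8}, and~\eqref{3.9}, the left-hand side tends to
$\E\big(\chi\lag G^\infty,\cA h\rag\big)$. As $\chi$ is arbitrary,
$\lag G^\infty,\cA h\rag=0$ almost surely. Letting $h$ run over a countable dense
subset of $\HH$ and applying Lemma~\ref{L:2.2}, we conclude that $G^\infty=0$.

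Finally, \eqref{3.4} with the direction $(\xi^n,0)$, together with~\eqref{3.8}
and~\eqref{3.9}, gives
\[
\lag g_{n+1,\varphi^n}(u^n),\xi^n\rag=\E\lag G^n,J^n\xi^n\rag+\E\rho^n
\longrightarrow\E\lag G^\infty,J\xi\rag=0 .
\]
This contradicts~\eqref{3.7} and proves the proposition. \qed

\end{document}
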